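\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
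\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\title[$\Theta$-stratifications for $\rho$-sheaves in positive characteristic]{$\Theta$-stratifications of the stack of principal $\rho$-sheaves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension at least $2$, and let $\rho$ be a faithful representation of a connected reductive group $G$. G\'omez, Fernandez Herrero and Zamora showed that Gieseker instability defines a $\Theta$-stratification of the stack of principal $\rho$-sheaves in characteristic $0$, and a weak $\Theta$-stratification in characteristic $p$. We prove that the latter is a $\Theta$-stratification if and only if the monodromy filtration of $\rho$ attached to each nilpotent element of $\Lie(G)$ comes from a cocharacter of $G$. The same condition decides whether the Gieseker-Harder-Narasimhan filtration is schematic, and whether it is always defined over the ground field.

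We then classify the representations that satisfy this condition, for all $G$ and all $p$. Each composition factor must either have height less than $p$ or belong to an explicit list. Apart from some classical families, the list involves only the primes $3$, $5$, $7$ and $11$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a polarized smooth projective geometrically connected variety over a field $k$. Let $G$ be a connected reductive group over $k$, and let $\rho: G\hookrightarrow \prod_{j=1}^b\GL(V^j)$ be a faithful representation. When $\dim X>1$, a family of $G$-bundles can degenerate to a tuple of torsion-free sheaves that has a reduction to $G$ only away from codimension $2$. Objects of this kind were introduced by Schmitt \cite{Sch02} and G\'omez-Sols \cite{GS05}, and were studied in positive characteristic in \cite{GLSS08}. They are called principal $\rho$-sheaves.

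G\'omez, Fernandez Herrero and Zamora \cite{GHZ} equipped the stack $\Bun_\rho(X)$ of $\rho$-sheaves with a polynomial numerical invariant $\nu$ that measures Gieseker instability. In characteristic $0$ they proved that $\nu$ defines a $\Theta$-stratification in the sense of Halpern-Leistner \cite{HL}; this is \cite[Thm.~1(a)]{GHZ}. The filtration that maximizes $\nu$ is called the leading term HN filtration. By iterating it they obtained the Gieseker-Harder-Narasimhan (GHN) filtration, and they showed that the GHN filtration is schematic \cite[Thm.~2]{GHZ}.

In characteristic $p>0$ their methods give a weak $\Theta$-stratification \cite[Appendix A]{GHZ}. The strata map to the stack by radicial morphisms that need not be immersions, and the canonical filtrations are only known to exist after a purely inseparable field extension. In this article we determine exactly when the two characteristic $0$ statements remain true, for every $X$ of dimension at least $2$.

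Set $V=\bigoplus_j V^j$. Recall that a nilpotent endomorphism $N$ of a vector space has a monodromy filtration. It is the unique finite decreasing filtration $M$ such that $NM_i\subset M_{i+2}$ and $N^i:\gr_{-i}^M\to \gr_i^M$ is bijective for all $i\geq 0$. We say that $\rho$ is \emph{Lefschetz} if, for every nilpotent $x\in \Lie(G_{\overline k})$, the monodromy filtration of $d\rho(x)$ on $V_{\overline k}$ is the filtration defined by some cocharacter of $G_{\overline k}$. In characteristic $0$ this always holds, by the Jacobson-Morozov theorem.

\begin{theorem}\label{thm:main}
Suppose that $k$ has characteristic $p>0$ and that $\dim X\geq 2$. The following are equivalent.
\begin{enumerate}[(a)]
\item The numerical invariant $\nu$ defines a $\Theta$-stratification of $\Bun_\rho(X)$.
\item Relative GHN filtrations induce a stratification of $\Bun_\rho(X)$ by locally closed substacks.
\item For every field $K\supset k$, the GHN filtration of every $\rho$-sheaf on $X_K$ is defined over $K$.
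\item For every field $K\supset k$, the leading term HN filtration of every $\rho$-sheaf on $X_K$ is defined over $K$.
\item The representation $\rho$ is Lefschetz.
\end{enumerate}
If $\dim X=1$, then (e) still implies (a)--(d).
\end{theorem}

Theorem \ref{thm:main} is proven in Section \ref{section:theta}. We do not assume that $\rho$ is central. Note that condition (e) does not involve $X$ or its polarization.

Our second result makes condition (e) explicit. Write $L(\chi)$ for the simple module of highest weight $\chi$. Its height is $\hgt(\chi)=\sum_{\alpha>0}\langle\chi,\alpha^\vee\rangle$. We regard a simple $G_{\overline k}$-module as a module for the simply connected cover of the derived group, and we discard the simple factors of this cover that act trivially. Fundamental weights are numbered as in \cite{Bou}.

\begin{theorem}\label{thm:classification}
Suppose that $k$ has characteristic $p>0$. The representation $\rho$ is Lefschetz if and only if every composition factor of $V_{\overline k}$ either has height less than $p$ or appears, up to an automorphism of the group, in Table \ref{table:list}.
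\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|l}
 & $p$ & group & module\\ \hline
(1) & any & $\SL_n$, $\Sp_{2n}$ & the natural module\\
(2) & odd & $\Spin_N$, $N\geq 5$ & the natural module of $\SO_N$\\
(3) & odd & $\Spin_7$ & $L(\omega_3)$\\
(4) & odd & $G_2$ & $L(\omega_1)$\\
(5) & odd & $\Sp_{2n}\times\SL_2$, $n<p$ & $L(\omega_1)\boxtimes L(\omega_1)$\\
(6) & $3$ & $\Sp_4\times \Sp_4$ & $L(\omega_1)\boxtimes L(\omega_1)$\\
(7) & $3$ & $\Sp_4$ & $L(2\omega_1)$\\
(8) & $5$ & $\Spin_7\times\SL_2$ & $L(\omega_3)\boxtimes L(\omega_1)$\\
(9) & $5$ & $G_2\times H$ & $L(\omega_1)\boxtimes L(\chi)$, where $\hgt(\chi)\leq 2$\\
(10) & $5$ & $G_2\times G_2$ & $L(\omega_1)\boxtimes L(\omega_1)$\\
(11) & $5$ & $G_2$ & $L(\omega_2)$, $L(2\omega_1)$\\
(12) & $5$ & $\Sp_6$ & $L(\omega_2)$\\
(13) & $5$, $7$ & $\Spin_9$ & $L(\omega_4)$\\
(14) & $5$, $11$ & $F_4$ & $L(\omega_4)$
\end{tabular}
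\medskip
\caption{Simple modules that are Lefschetz regardless of their height.}\label{table:list}
\end{table}

Theorem \ref{thm:classification} is proven in Section \ref{section:classification}. Here are three cases of the resulting criterion. The first concerns the principal sheaves of \cite{GS05}, and it shows that the answer is not monotone in $p$.

\begin{corollary}\label{coroll:examples}
Suppose that $k$ has characteristic $p>0$ and that $\dim X\geq 2$.
\begin{enumerate}[(a)]
\item Let $G$ be absolutely simple and adjoint, with Coxeter number $h$, and let $\rho$ be the adjoint representation. Then $\nu$ defines a $\Theta$-stratification if and only if $p>2h-2$, or $G$ has type $B_2$ and $p=3$, or $G$ has type $G_2$ and $p=5$.
\item For the standard representation of $\SL_n$ or $\Sp_{2n}$, the invariant $\nu$ always defines a $\Theta$-stratification. For that of $\SO_N$ with $N\geq 3$, it does so if and only if $p\neq 2$.
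\item If $G$ has type $E_8$, then $\nu$ defines a $\Theta$-stratification for some $\rho$ if and only if $p\geq 59$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:main} has the following steps.
\begin{enumerate}[(Step 1)]
\item Reduce (a) to the absence of infinitesimal automorphisms of negative degree (Subsection \ref{subsection:infinitesimal}).
\item Given such an automorphism, use its monodromy filtration to increase $\nu$ (Subsection \ref{subsection:sufficiency}).
\item If $\rho$ is not Lefschetz, modify the trivial bundle at one point to obtain a $\rho$-sheaf whose filtration is not rational (Subsection \ref{subsection:necessity}).
\item Pass to Levi subgroups in order to treat the GHN filtration (Subsection \ref{subsection:GHN}).
\end{enumerate}
This article is only about the stratification and the canonical filtrations. We do not discuss parts (b) and (c) of \cite[Thm.~1]{GHZ}, which concern the semistable locus and its moduli space.

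\subsection{Slope filtrations vs.\ Gieseker filtrations}
For slope stability, the analogue of our question is Behrend's conjecture \cite{Beh95}, which does not involve a representation. Heinloth \cite{Hei08} proved the conjecture in types $A$ and $C$, in types $B$, $D$ and $G_2$ for $p\neq 2$, and in the remaining types for large $p$. He found a counterexample for $G_2$ in characteristic $2$, and Pauly \cite{Pau} found counterexamples for orthogonal groups in characteristic $2$. Gurjar and Nitsure \cite{GN} showed that Behrend's conjecture makes the slope stratification schematic in higher dimensions.

Gieseker filtrations behave differently, because they also see the sheaves in codimension $2$. For example, let $G=\SL_2$, let $V^1$ be the natural module, and let $V^2$ be its Frobenius twist. Over $K=k(t)$, take the trivial $G$-bundle on a surface. Replace $V^2\otimes \cO$ with the sheaf of sections whose value at a fixed rational point lies on the line spanned by $(1,t)$. This $\rho$-sheaf is unstable, and its leading term HN filtration is given by the line in $V^1$ spanned by $(1,t^{1/p})$. So rationality can fail in every characteristic, even for a group that satisfies Behrend's conjecture.

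The connection between instability in characteristic $p$ and the rationality of Kempf's flag goes back to Ramanan and Ramanathan \cite{RR84}. Height less than $p$ is a familiar sufficient hypothesis in this subject \cite{IMP03,Ser05,Hei08}. Theorems \ref{thm:main} and \ref{thm:classification} show that for Gieseker filtrations it is also necessary, with exactly the exceptions in Table \ref{table:list}.

\section{Preliminaries}

\subsection{Notation}
From now on $k$ has characteristic $p>0$. We set $d=\dim X$, $r_j=\dim V^j$ and $\fg=\Lie(G)$. A representation is called faithful if it is a closed immersion. We write $P_\cF$ for the Hilbert polynomial of a sheaf $\cF$, and we order polynomials by their values at $n\gg0$. All filtrations are finite and decreasing.

Let $H$ be a connected reductive group over an algebraically closed field, with Lie algebra $\fh$. A rational cocharacter $\lambda$ of $H$ defines on each $H$-module $W$ a grading $W=\bigoplus_{m\in\mathbb Q} W_{\lambda=m}$ and a filtration $W_{\lambda\geq m}$. For a subspace $A\subset W$ with the induced filtration, we set
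\[\deg_\lambda A=\sum_m m\cdot \dim\gr_m A.\]
The parabolic subgroup $P_\lambda$ has Lie algebra $\fh_{\lambda\geq0}$. If $W$ is faithful, then $P_\lambda$ is the scheme-theoretic stabilizer of the filtration of $W$. Conjugating $\lambda$ by an element of $P_\lambda$ does not change the filtrations. In particular, if a torus $S$ lies in $P_\lambda$, then we can arrange that $\lambda$ commutes with $S$ without changing the filtrations.

\subsection{Principal $\rho$-sheaves and their filtrations}
We recall what we need from \cite[\S\S3, 4, 6 and Appendix A]{GHZ}. A $\rho$-sheaf $E=(\cF^\bullet,\cG)$ on $X_S$ consists of $S$-flat families of torsion-free sheaves $\cF^j$ of rank $r_j$, together with a reduction $\cG$ to $G$ of the frame bundle of $\cF^\bullet|_U$. Here $U$ is any open set on which the $\cF^j$ are locally free and which is big, meaning that its complement has codimension at least $2$ in each fiber. We write $\cF=\bigoplus_j\cF^j$.

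A filtration of $E$ is a morphism $[\mathbb A^1/\mathbb G_m]\times S\to\Bun_\rho(X)$ with value $E$ at $1$. Suppose that $S$ is connected and of finite type over an algebraically closed field $K\supset k$. Then a filtration amounts to a $\mathbb Z$-filtration of each $\cF^j$ with flat and torsion-free graded pieces, subject to one condition. Over a big open set, the resulting section of the flag bundle of $\cF^\bullet$ must factor through $\cG/P_\lambda$ for some cocharacter $\lambda$ of $G_K$. The associated graded sheaves form a $\rho$-sheaf whose $G$-bundle is induced from the centralizer of $\lambda$.

\begin{lemma}\label{lemma:generic}
Let $E$ be a $\rho$-sheaf on $X_K$, and let $\Omega$ be an algebraic closure of $K(X)$. Use a trivialization of $\cG_\Omega$ to identify $\cF^j_\Omega$ with $V^j_\Omega$. A tuple of filtrations of the $\cF^j$ by saturated subsheaves is a filtration of $E$ if and only if the induced filtration of $V_\Omega$ is defined by a cocharacter of $G_\Omega$.
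\end{lemma}
\begin{proof}
Every cocharacter of $G_\Omega$ is conjugate to a cocharacter $\lambda$ of $G_K$. The map from $\cG/P_\lambda$ to the flag bundle is a proper monomorphism, so it is a closed immersion. A section of the flag bundle over an integral open set therefore factors through $\cG/P_\lambda$ if and only if its geometric generic point does.
\end{proof}

We also allow rational indices, which can be cleared by scaling. For a filtration $\xi$ of $E$ with graded pieces $\gr_m\cF^j$, we set
\begin{equation}\label{eqn:w}
w(\xi)=\sum_{j,m}m\left(P_{\gr_m\cF^j}-\frac{\rk \gr_m\cF^j}{r_j}\,P_{\cF^j}\right),\qquad |\xi|^2=\sum_m m^2\rk\gr_m\cF .
\end{equation}
Up to a fixed positive constant, the numerical invariant of \cite{GHZ} is $\nu(\xi)=w(\xi)/|\xi|\in\mathbb R[n]$. The $\rho$-sheaf $E$ is unstable if $w(\xi)>0$ for some $\xi$.

\begin{thm}[{\cite[Appendix A]{GHZ}}]\label{thm:weak}
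The invariant $\nu$ defines a weak $\Theta$-stratification of $\cM=\Bun_\rho(X)$.
\end{thm}

Let us spell this out. An unstable $\rho$-sheaf over an algebraically closed field has a filtration that maximizes $\nu$, unique up to scaling. This is its leading term HN filtration. The locus $\cM_{\leq c}$ where the maximum is at most $c$ is open. For $c>0$ there is a union of connected components $\mathfrak S_c$ of the stack of filtrations $\Filt(\cM_{\leq c})$ whose geometric points are the suitably scaled leading term HN filtrations with $\nu=c$. The forgetful morphism $\ev_1:\mathfrak S_c\to\cM_{\leq c}$ is finite and radicial. One has a $\Theta$-stratification when all of these morphisms are closed immersions.

Any filtration lies in the same connected component as the split filtration of its associated graded object. Hence, if $\xi$ is the leading term HN filtration of $E$, then the grading of $\gr_\xi E$ defines the leading term HN filtration of $\gr_\xi E$.

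\subsection{Optimal cocharacters}
Let $H$ be a connected reductive group over an algebraically closed field. Fix a Weyl invariant positive definite rational quadratic form on the cocharacters of a maximal torus. It gives a norm $|\lambda|$ for every rational cocharacter, and a product $(\lambda,\mu)$ for every commuting pair. A faithful module $W$ provides such a form, namely $|\lambda|^2=\sum m^2\dim W_{\lambda=m}$. For $G$ we always use the form given by $V$, which agrees with \eqref{eqn:w}.

Let $x\in\fh$ be nilpotent. A rational cocharacter $\tau$ is \emph{optimal} for $x$ if it has minimal norm subject to the condition $x\in\fh_{\tau\geq2}$. By Kempf's theorem \cite{Kem78}, optimal cocharacters exist, they all define the same parabolic subgroup, and they are conjugate under that subgroup. So they all define the same filtration on each module. The component $x_0$ of $x$ in $\fh_{\tau=2}$ is called the leading term of $x$. The next lemma collects some standard properties.

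\begin{lemma}\label{lemma:optimal}
Let $\tau$ be optimal for $x$.
\begin{enumerate}[(a)]
\item If $\lambda$ commutes with $\tau$ and $x_0\in\fh_{\lambda\geq0}$, then $(\lambda,\tau)\geq0$.
\item $\tau$ is a rational cocharacter of $[H,H]$. In particular $\deg_\tau W=0$ for every $H$-module $W$.
\item If a torus $S\subset H$ preserves the line spanned by $x$, then some optimal cocharacter commutes with $S$. If $x$ lies in the Lie algebra of a Levi subgroup $L$, then a cocharacter that is optimal for $x$ in $L$ is optimal in $H$.
\item Let $\pi:\prod_iH_i\to[H,H]$ be the simply connected cover, with the $H_i$ simple. Then $x=d\pi(\sum x_i)$ for unique nilpotent elements $x_i\in\Lie(H_i)$. The optimal cocharacters of $x$ are the images of the tuples $(\tau_i)$ with $\tau_i$ optimal for $x_i$. In particular they do not depend on the quadratic form.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For small rational $t>0$ we have $x\in\fh_{\tau+t\lambda\geq2}$, and so $|\tau+t\lambda|\geq|\tau|$.

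(b) By (a), $\tau$ is orthogonal to all central cocharacters. Hence it lies in the span of the coroots.

(c) The torus $S$ permutes the optimal cocharacters, so it normalizes $P_\tau$ and thus lies in $P_\tau$. For the second claim, take $S$ to be the maximal central torus of $L$.

(d) Write $\widetilde\fh$ for the Lie algebra of the cover. The cover has the same rational cocharacters as $[H,H]$, and $d\pi$ maps $\widetilde\fh_{\lambda\geq2}$ isomorphically onto $\fh_{\lambda\geq2}$. So $x$ has a nilpotent lift. The kernel of $d\pi$ consists of central semisimple elements, so the lift is unique by the Jordan decomposition. It follows that $x\in\fh_{\lambda\geq2}$ if and only if $x_i\in\Lie(H_i)_{\lambda_i\geq2}$ for all $i$. Finally, distinct factors are orthogonal, and on each factor the invariant form is unique up to a scalar.
\end{proof}

\section{Lefschetz representations}

\subsection{Monodromy filtrations}
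The existence and uniqueness of the monodromy filtration over any field is \cite[Prop.~1.6.1]{Del80}, where the indexing is opposite to ours. By uniqueness, it is compatible with direct sums and field extensions, and it does not change when $N$ is multiplied by a nonzero scalar.

Suppose that $W$ is $\mathbb Q$-graded and that $N$ is homogeneous of degree $2$. Then $W$ is a direct sum of \emph{strings}. These are subspaces with a basis $v,Nv,\dots,N^{a-1}v$, where $v$ is homogeneous and $N^av=0$. A string is \emph{centered} if the degrees of these basis vectors add up to $0$. We denote by $J_a$ the centered string of length $a$. The filtration defined by the grading is the monodromy filtration of $N$ if and only if all the strings in the decomposition are centered.

\subsection{Lefschetz modules}
It will be convenient to have a definition for modules that are not faithful. In this subsection $H$ is a connected reductive group over an algebraically closed field.

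\begin{defn}\label{defn:lefschetz}
Let $x\in\fh$ be nilpotent, with optimal cocharacter $\tau$. An $H$-module $W$ is Lefschetz at $x$ if $(W_{\tau\geq m})_m$ is the monodromy filtration of $x$ on $W$. It is Lefschetz if it is Lefschetz at every nilpotent element.
\end{defn}

The element $x$ raises this filtration by $2$ and acts on the associated graded space through $x_0$. So $W$ is Lefschetz at $x$ if and only if the weights of $\tau$ on $W$ are integers and the maps
\begin{equation}\label{eqn:HL}
x_0^i:W_{\tau=-i}\longrightarrow W_{\tau=i}\qquad(i>0)
\end{equation}
are bijective. Equivalently, $W$ is a sum of centered strings for $x_0$. The next lemma shows that Definition \ref{defn:lefschetz} agrees with the definition in the introduction.

\begin{lemma}\label{lemma:faithful}
Let $W$ be faithful. If a cocharacter $\lambda$ of $H$ defines the monodromy filtration of $x$ on $W$, then $\lambda$ is optimal for $x$. Hence $W$ is Lefschetz at $x$ if and only if such a $\lambda$ exists.
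\end{lemma}
\begin{proof}
By Lemma \ref{lemma:optimal}(d) we may use the form given by $W$. Since $W$ is faithful, $x\in\fh_{\lambda\geq2}$. Suppose that $x\in\fh_{\mu\geq2}$. The group $P_\lambda\cap P_\mu$ contains a maximal torus, so we may assume that $\lambda$ and $\mu$ commute. The isomorphism $x^i:\gr^\lambda_{-i}W\to\gr^\lambda_iW$ raises the filtration defined by $\mu$ by at least $2i$. Therefore
\[\deg_\mu W_{\lambda=i}-\deg_\mu W_{\lambda=-i}\geq 2i\dim W_{\lambda=i}.\]
Multiplying by $i$ and summing over $i>0$ gives $(\lambda,\mu)\geq|\lambda|^2$, and so $|\mu|\geq|\lambda|$. For the last claim, note that a rational cocharacter with integer weights on a faithful module is a cocharacter.
\end{proof}

\begin{lemma}\label{lemma:permanence}
Let $W$ be an $H$-module.
\begin{enumerate}[(a)]
\item $W$ is Lefschetz at $x$ if and only if all of its composition factors are.
\item If $W$ is Lefschetz, then so is its restriction to any Levi subgroup.
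\item $W$ is Lefschetz if and only if it is Lefschetz for the simply connected cover of $[H,H]$. Simple factors of the cover that act trivially may be discarded.
\item If $W$ is faithful and Lefschetz, then it remains so over every algebraically closed extension of the ground field.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Bijectivity of the maps \eqref{eqn:HL} passes to extensions. Conversely, suppose that it holds for $W$, and let $W'\subset W$ be a submodule. The maps \eqref{eqn:HL} for $W'$ are injective, so $\dim W'_{\tau=-i}\leq\dim W'_{\tau=i}$ for $i>0$. Since $\deg_\tau W'=0$, these are equalities. So the maps are bijective for $W'$, and then also for $W/W'$.

Parts (b) and (c) follow from Lemma \ref{lemma:optimal}(c) and (d).

(d) The elements whose monodromy filtration is defined by a given $\lambda$ form an open subset $Y_\lambda\subset\fh_{\lambda\geq2}$. It is empty unless the weights of $\lambda$ on $W$ are bounded by $\dim W$, which leaves finitely many conjugacy classes. So $W$ is Lefschetz if and only if a finite type morphism $\bigsqcup_\lambda H\times Y_\lambda\to\fh$ has the whole nilpotent cone as its image. This is preserved by field extension.
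\end{proof}

\section{$\Theta$-stratification on $\Bun_\rho(X)$}\label{section:theta}

\subsection{Infinitesimal automorphisms}\label{subsection:infinitesimal}
An \emph{infinitesimal automorphism} of a $\rho$-sheaf $E$ on $X_K$ is a tuple $\varphi$ of endomorphisms of the $\cF^j$ whose value at the generic point lies in the adjoint bundle of $\cG$. In the notation of Lemma \ref{lemma:generic}, this means that $\varphi_\Omega\in\fg_\Omega$. The following is a concrete form of the tangent space criterion in \cite[\S2.1]{HL}.

\begin{lemma}\label{lemma:criterion}
Suppose that for every unstable $\rho$-sheaf $E$ over an algebraically closed field, with leading term HN filtration $\xi$, the graded $\rho$-sheaf $\gr_\xi E$ has no nonzero infinitesimal automorphism that is homogeneous of negative degree. Then $\nu$ defines a $\Theta$-stratification.
\end{lemma}
\begin{proof}
A finite, radicial and unramified morphism is a closed immersion. So it suffices to show that the geometric fibers of $\ev_1$ have zero tangent space. A tangent vector at $\xi=(\cF_m)_m$ is a filtration of $E_{K[\epsilon]}$ that reduces to $\xi$. By flatness, its terms have the form
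\[\{s+\epsilon s'\ :\ s\in\cF_m,\ s'\equiv u_m(s)\bmod\cF_m\}\]
for homomorphisms $u_m:\cF_m\to\cF/\cF_m$ that respect the summands $\cF^j$. The terms are nested, so $u_m$ and $u_{m+1}$ agree on $\cF_{m+1}$ modulo $\cF_m$.

Suppose that some $u_m$ is nonzero. Let $a\geq1$ be minimal such that $u_m(\cF_m)\subset\cF_{m-a}/\cF_m$ for all $m$. The map $\cF_m\to\gr_{m-a}\cF$ induced by $u_m$ vanishes on $\cF_{m+1}$. We obtain an endomorphism $\varphi$ of $\gr\cF$ of degree $-a$, which is nonzero by the minimality of $a$.

Over $\Omega$, the filtration $\xi$ is defined by a cocharacter $\lambda$, and its deformation is a tangent vector of $G/P_\lambda$. So there is $y\in\fg_\Omega$ that induces all the $u_m$. Then $\varphi_\Omega$ is the component of $y$ of degree $-a$ with respect to $\lambda$, and this lies in $\fg_\Omega$. Hence $\varphi$ is an infinitesimal automorphism of $\gr_\xi E$, contrary to the hypothesis.
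\end{proof}

\subsection{The Lefschetz case}\label{subsection:sufficiency}

\begin{prop}\label{prop:sufficiency}
If $\rho$ is Lefschetz, then $\nu$ defines a $\Theta$-stratification of $\Bun_\rho(X)$. This holds for every $d\geq1$.
\end{prop}
\begin{proof}
We check the hypothesis of Lemma \ref{lemma:criterion}. After replacing $E$ with $\gr_\xi E$, we have gradings $\cF^j=\bigoplus_m\overline\cF{}^j_m$ that define the leading term HN filtration $\xi$. Over $\Omega$ the grading is given by a cocharacter of $G_\Omega$, which we also call $\xi$. Suppose that $\varphi\neq0$ is an infinitesimal automorphism of degree $-a<0$. Then $\varphi$ is nilpotent.

Let $M$ be the monodromy filtration of $\varphi$ on the generic fiber of $\cF$. Conjugation by $\xi$ multiplies $\varphi$ by scalars, so $\xi$ preserves $M$. Thus $M$ is a direct sum of filtrations of the generic fibers of the $\overline\cF{}^j_m$. We extend these to filtrations by saturated subsheaves, and we denote the torsion-free graded pieces by
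\[\cQ^j_{m,i}=\gr_i^M\overline\cF{}^j_m.\]
For $i>0$, the map $\varphi^i$ induces a homomorphism $\cQ^j_{m,-i}\to\cQ^j_{m-ai,\,i}$. It is an isomorphism at the generic point, and hence it is injective. This gives
\begin{equation}\label{eqn:pieces}
\rk\cQ^j_{m,-i}=\rk\cQ^j_{m-ai,\,i},\qquad P_{\cQ^j_{m,-i}}\leq P_{\cQ^j_{m-ai,\,i}}.
\end{equation}

By Lemma \ref{lemma:permanence}(d), $M_\Omega$ is defined by a cocharacter $\lambda$ of $G_\Omega$. Since $\xi$ lies in $P_\lambda$, we may assume that $\lambda$ commutes with $\xi$. For rational $t>0$, reindex the filtration $M$ on each $\overline\cF{}^j_m$ so that $\cQ^j_{m,i}$ has weight $m+ti$, and let $\xi_t$ be the direct sum of these filtrations. Over $\Omega$ it is defined by $\xi+t\lambda$. So $\xi_t$ is a filtration of $E$, by Lemma \ref{lemma:generic}.

We now compare $\xi_t$ with $\xi$. By \eqref{eqn:pieces}, we have $\sum_{m,i}i\rk\cQ^j_{m,i}=0$ for each $j$. Therefore
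\[w(\xi_t)=w(\xi)+t\sum_{j,m}\sum_{i>0}i\left(P_{\cQ^j_{m-ai,\,i}}-P_{\cQ^j_{m,-i}}\right)\geq w(\xi)>0.\]
Using \eqref{eqn:pieces} again, we get
\[|\xi_t|^2=|\xi|^2-2ta\sum_{j,m}\sum_{i>0}i^2\rk\cQ^j_{m,-i}+t^2|\lambda|^2.\]
The sum in the middle is positive, because $\varphi\neq0$. So $|\xi_t|<|\xi|$ for small $t$. It follows that $\nu(\xi_t)>\nu(\xi)$, which contradicts the maximality of $\nu(\xi)$.
\end{proof}

\subsection{Filtrations that are not rational}\label{subsection:necessity}
In this subsection $d\geq2$ and $k$ is algebraically closed. Fix a point $q\in X(k)$ and an index $j$. For a field $K\supset k$ and a subspace $A\subset V^j_K$, we define a $\rho$-sheaf $E_A$ on $X_K$ as follows. Its $G$-bundle is trivial, and its sheaves are
\[\cF^j=\ker\left(V^j\otimes\cO_{X_K}\to(V^j_K/A)_q\right),\qquad \cF^l=V^l\otimes\cO_{X_K}\quad(l\neq j).\]
Here $(V^j_K/A)_q$ is a skyscraper sheaf at $q$. This is a $\rho$-sheaf because $X\setminus\{q\}$ is big. Each $g\in G(K)$ gives an isomorphism $E_A\to E_{gA}$. A rational cocharacter $\lambda$ of $G_K$ gives the filtration $\cF\cap(V_{\lambda\geq m}\otimes\cO)$ of $E_A$. We call such filtrations constant.

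\begin{lemma}\label{lemma:constant}
Let $K$ be algebraically closed. A filtration of $E_A$ that is not constant has $w<0$. For a constant filtration we have
\[w(\lambda)=\deg_\lambda A-\frac{\dim A}{r_j}\deg_\lambda V^j.\]
\end{lemma}
\begin{proof}
Let $(\cF_m)_{m\in\mathbb Z}$ be a filtration. Each $\cF^l$ has degree $0$. So, by summation by parts, the coefficient of $n^{d-1}$ in $w$ is a positive multiple of $\sum_m\deg\cF_m$. The Pl\"ucker coordinates of $\cF_m\subset V\otimes\cO$ are sections of $(\det\cF_m)^{-1}$, not all zero. Hence $\deg\cF_m\leq0$, and if equality holds then $\det\cF_m$ is trivial and the coordinates are constant. This proves the first claim.

For a constant filtration, we have
\[P_{\gr_m\cF^j}=(P_\cO-1)\dim\gr_mV^j+\dim\gr_mA,\qquad P_{\cF^j}=(P_\cO-1)r_j+\dim A.\]
The summands with $l\neq j$ contribute $0$ to \eqref{eqn:w}, and the formula follows.
\end{proof}

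\begin{prop}\label{prop:necessity}
If $\rho$ is not Lefschetz, then there are a finitely generated field $K\supset k$, an index $j$ and a subspace $B\subset V^j_K$ such that $E_B$ is unstable and its leading term HN filtration is not defined over $K$.
\end{prop}
\begin{proof}
Choose a nilpotent $x$ at which $V$ is not Lefschetz, with optimal cocharacter $\tau$ and leading term $x_0$. Decompose each $V^j$ into strings for $x_0$. For some $j$, these strings are not all centered. Since $\deg_\tau V^j=0$, one of them, say $A$, satisfies $\deg_\tau A<0$. The subspace $A$ is graded by $\tau$ and stable under $x_0$.

By Lemma \ref{lemma:constant}, the $\rho$-sheaf $E_A$ has $w(-\tau)=-w(\tau)>0$. So it is unstable, and its leading term HN filtration is given by a cocharacter $\xi$ of $G$. The image of an integral multiple of $\tau$ is a torus that acts on $E_A$. By uniqueness this torus preserves the leading term HN filtration, and so we may assume that $\xi$ commutes with $\tau$.

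Since $A$ is graded by $\tau$, we have $w(\xi+t\tau)=w(\xi)+t\,w(\tau)$ for all $t\in\mathbb Q$, of either sign. The function $\nu(\xi+t\tau)$ has a maximum at $t=0$. Setting its derivative equal to zero gives
\[w(\xi)\cdot(\xi,\tau)=w(\tau)\cdot|\xi|^2<0.\]
Thus $(\xi,\tau)<0$. By Lemma \ref{lemma:optimal}(a), we conclude that $x_0\notin\Lie(P_\xi)$.

Let $g\in G(k(G))$ be the generic point of $G$. Let $K\subset k(G)$ be the field of definition of the subspace $B=gA$, generated by its affine coordinates in the Grassmannian. Over an algebraic closure of $k(G)$, the leading term HN filtration of $E_B$ is given by the point $gP_\xi$ of $G/P_\xi$. Let $D$ be the left invariant derivation of $k(G)$ attached to $x_0$. Since $(1+\epsilon x_0)A=A$, the derivation $D$ vanishes on $K$. If $gP_\xi$ were defined over $K$, then $D$ would annihilate its affine coordinates. This would mean that $g(1+\epsilon x_0)P_\xi=gP_\xi$, that is, $x_0\in\Lie(P_\xi)$. We have shown that this is false.
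\end{proof}

The last paragraph twists $E_A$ by an infinitesimal automorphism that moves its filtration. This way of producing a non-rational filtration was used by Heinloth for $G_2$-bundles on curves \cite{Hei08}.

\subsection{The GHN filtration in families}\label{subsection:GHN}
We recall the construction in \cite[\S7]{GHZ}, which applies in any characteristic \cite[Appendix A]{GHZ}. After a finite separable extension of $k$ we may assume that $G$ is split. The associated graded of a leading term HN filtration of type $\lambda$ is a $\rho_\lambda$-sheaf. Here $\rho_\lambda$ is the representation of the Levi subgroup $L_\lambda$ on the tuple of weight spaces of $\lambda$ in the $V^j$. One takes the leading term HN filtration of this $\rho_\lambda$-sheaf and repeats, until the associated graded is semistable.

Accordingly, for a family of $\rho$-sheaves over $S$, the functor of relative GHN filtrations up to scaling is the top of a finite tower $S_N\to\dots\to S_1\to S$. Over each connected component, each step of the tower is pulled back from the disjoint union of the strata of some $\Bun_{\rho'}(X)$. Here $\rho'$ is a representation of a Levi subgroup of $G$ whose underlying module is $V$ \cite[\S7.5]{GHZ}.

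\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (e), with $d\geq1$. Proposition \ref{prop:sufficiency} gives (a). By Lemma \ref{lemma:permanence}(b), all of the representations $\rho'$ above are Lefschetz. So Proposition \ref{prop:sufficiency} shows that each step of the tower is a locally closed stratification. This gives (b).

A $K$-point of a stack lifts to any locally closed stratification of that stack. Hence (a) implies (d), and (b) implies (c). The leading term HN filtration is the first step of the GHN filtration, so (c) implies (d). Finally, if $d\geq2$, then (d) implies (e) by Proposition \ref{prop:necessity} applied over $\overline k$.
\end{proof}

\section{Classification of Lefschetz representations}\label{section:classification}

In this section $k$ is algebraically closed and $H$ is semisimple and simply connected. By Lemma \ref{lemma:permanence}(a) and (c), Theorem \ref{thm:classification} amounts to finding the simple $H$-modules that are Lefschetz. We fix a maximal torus $T$, a set of simple roots $\Delta$ and root vectors $e_\alpha$. When $H$ is simple, $\theta$ is its highest root and $h$ is its Coxeter number.

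\subsection{Nilpotent orbits and modules of low height}
For $I\subset\Delta$, let $L_I$ be the corresponding Levi subgroup. Let $\tau_I$ be the sum of its positive coroots, and set $x_I=\sum_{\alpha\in I}e_\alpha$. Thus $\hgt(\chi)=\langle\chi,\tau_\Delta\rangle$.

\begin{lemma}\label{lemma:regular}
In every characteristic, $\tau_I$ is optimal for $x_I$. If all components of $I$ have Coxeter number at most $p$, then $x_I^{[p]}=0$.
\end{lemma}
\begin{proof}
The torus generated by $\tau_I$ and the maximal central torus of $L_I$ preserves the line spanned by $x_I$, and its centralizer is $T$. By Lemma \ref{lemma:optimal}(c), there is an optimal $\tau$ in $T$. For $\alpha\in I$ we have $\langle\alpha,\tau-\tau_I\rangle\geq0$, and so $(\alpha^\vee,\tau-\tau_I)\geq0$. Since $\tau_I$ is a positive combination of these $\alpha^\vee$, we get $(\tau_I,\tau-\tau_I)\geq0$. Hence $|\tau|\geq|\tau_I|$, and $\tau_I$ is optimal. The element $x_I^{[p]}$ lies in $\Lie(L_I)_{\tau_I=2p}$, which is zero if $L_I$ has no root of height $p$.
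\end{proof}

We use the following known results. For $\SL_n$ they follow from the Jordan normal form.

\begin{thm}\label{thm:good}
Let $H$ be simple, and let $p$ be good for $H$.
\begin{enumerate}[(a)]
\item {\upshape\cite{Pre03}} Each nilpotent $x\in\fh$ has an associated cocharacter $\tau$. It is optimal, and $x\in\fh_{\tau=2}$. Sending $x$ to the dominant conjugate of $\tau$ gives a bijection from the nilpotent orbits to the weighted Dynkin diagrams of the complex Lie algebra of the same type.
\item {\upshape\cite{Sei00,McN03,McN05}} If moreover $x^{[p]}=0$, then there is a homomorphism $\SL_2\to H$ that restricts to $\tau$ on the diagonal torus and whose differential sends the standard positive root vector to $x$.
\end{enumerate}
\end{thm}

We name diagrams by partitions in the classical types and by Bala-Carter labels otherwise, as in \cite{CM93}. We order them by the closure order of the complex orbits \cite[\S13.4]{Car85}. For a dominant weight $\chi$, the number $\langle\chi,\tau\rangle$ is monotone for this order. Indeed, $\langle\chi,\tau\rangle+1$ is the size of the largest Jordan block on the complex representation of highest weight $\chi$. Note also that $x^{[p]}\in\fh_{\tau=2p}$. So $x^{[p]}=0$ whenever the diagram $\tau$ of $x$ satisfies $\langle\theta,\tau\rangle<2p$.

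\begin{lemma}\label{lemma:sl2}
Suppose that $p$ is good for all simple factors of $H$. Let $x^{[p]}=0$, and let $\tau$ be optimal for $x$. If the weights of $\tau$ on $W$ are less than $p$, then $W$ is Lefschetz at $x$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:optimal}(d), we may take $\tau$ to be an associated cocharacter in each simple factor. Theorem \ref{thm:good}(b), applied to each factor, makes $W$ into an $\SL_2$-module with all weights less than $p$. Its composition factors are symmetric powers of degree less than $p$ of the natural module, and each of these is a centered string. Bijectivity of \eqref{eqn:HL} passes to extensions.
\end{proof}

\begin{prop}\label{prop:lowheight}
If $\hgt(\chi)<p$, then $L(\chi)$ is Lefschetz.
\end{prop}
\begin{proof}
We may assume that no simple factor acts trivially. A nonzero dominant weight of a simple group has height at least $h-1$ \cite[\S5.2]{Ser05}. So each factor has $h\leq p$, and in particular $p$ is good. The labels of a weighted Dynkin diagram $\tau$ are at most $2$. Hence $\langle\theta,\tau\rangle\leq2h-2<2p$ on each factor, and $\langle\chi,\tau\rangle\leq\hgt(\chi)<p$. Now apply Lemma \ref{lemma:sl2}.
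\end{proof}

\subsection{The modules in Table \ref{table:list}}
We need two computations. Call a pair $(a,b)$ \emph{admissible} if $J_a\otimes J_b$ is a sum of centered strings. This is the strong Lefschetz property of a monomial complete intersection, which is studied in general in \cite{Coo12}. We only need a few cases.

\begin{lemma}\label{lemma:tensor}
The pair $(a,1)$ is admissible, and so is $(a,2)$ if $p\nmid a$. If $p=3$, all pairs with entries in $\{1,2,4\}$ are admissible. If $p=5$, all pairs with entries in $\{1,2,3,7\}$ are admissible.
\end{lemma}
\begin{proof}
Let $a\geq b$. Identify $J_a\otimes J_b$ with $k[y,z]/(y^a,z^b)$, with the operator $y+z$. We need $(y+z)^{a+b-2-2i}$ to be bijective from polynomial degree $i$ to degree $a+b-2-i$, for $0\leq2i\leq a+b-2$. Between degrees $b-1$ and $a-1$, multiplication by $y+z$ is unitriangular in the monomial bases. This settles the case $i\geq b-1$.

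For $i\leq b-2$, set $s=a-1-i$ and $t=b-1-i$. In the monomial bases, the determinant of our map is
\[\det\left[\binom{s+t}{t+u-v}\right]_{0\leq u,v\leq i}=\prod_{u=1}^s\prod_{v=1}^t\frac{u+v+i}{u+v-1}.\]
This is MacMahon's count of plane partitions in a box; see \cite{Kra99}. For $b=2$ the only value is $a$. In the remaining cases the values for $i=0,\dots,b-2$ are
\[
\begin{array}{ll}
(4,4):\ 20,\ 20,\ 4;\qquad & (3,3):\ 6,\ 3;\\
(7,3):\ 28,\ 21; & (7,7):\ 924,\ 19404,\ 24696,\ 4116,\ 196,\ 7.
\end{array}
\]
The first list is prime to $3$, and the other three are prime to $5$.
\end{proof}

\begin{lemma}\label{lemma:minuscule}
The modules in rows (12), (13) and (14) of Table \ref{table:list} are Lefschetz at $x_\Delta$.
\end{lemma}
\begin{proof}
The groups $\Sp_6$, $\Spin_9$ and $F_4$ are the fixed groups of the pinned involutions of $\SL_6$, $\Spin_{10}$ and $E_6$. The inclusions preserve $x_\Delta$ and $\tau_\Delta$. Our modules are composition factors of the restrictions of the minuscule modules of dimensions $15$, $16$ and $27$. By Lemma \ref{lemma:permanence}(a), it suffices to treat these three.

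A minuscule module has a basis of weight vectors in which $e_\alpha v_\mu=v_{\mu+\alpha}$ whenever $\alpha\in\Delta$ and $\mu+\alpha$ is a weight \cite{Gre13}. So the powers of $x_\Delta$ count paths in the Hasse diagram of the weights. The three diagrams have the following data.
\[
\begin{array}{c|c|c}
\text{dimension}&\text{sizes of the levels}&\text{number of maximal chains}\\ \hline
15&1,1,2,2,3,2,2,1,1&14\\
16&1,1,1,2,2,2,2,2,1,1,1&12\\
27&1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1&78
\end{array}
\]
Between opposite levels of size $1$, the map \eqref{eqn:HL} is multiplication by the number of maximal chains. Two consecutive levels of size $2$ are always joined by three edges, so the step between them has determinant $\pm1$. The two steps across a middle level of size $3$ compose to $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, up to the order of the bases. Hence the primes that divide some determinant of \eqref{eqn:HL} are $\{2,3,7\}$, $\{2,3\}$ and $\{2,3,13\}$ respectively. None of them occurs in the corresponding row of the table.
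\end{proof}

\begin{prop}\label{prop:table}
All modules in Table \ref{table:list} are Lefschetz.
\end{prop}
\begin{proof}
\emph{Rows (1) and (2).} We apply Lemma \ref{lemma:faithful} to $\SL_n$, $\Sp_{2n}$ and $\SO_N$. Let $M$ be the monodromy filtration of $x$ on the natural module. Any cocharacter that splits $M$ has determinant $1$. If $x$ is skew-adjoint for a nondegenerate bilinear form, then $M_i^\perp=M_{1-i}$ by the uniqueness of $M$. Such a filtration is split by a cocharacter of $\Sp_{2n}$ in the alternating case, and by a cocharacter of $\SO_N$ in the symmetric case with $p$ odd.

\emph{Row (3).} Let $\tau$ be optimal for $x\in\Lie(\Spin_7)$. By row (2), it defines the monodromy filtration on the natural module $k^7\oplus k$ of $\SO_8$. By Lemmas \ref{lemma:faithful} and \ref{lemma:optimal}(d), it is optimal for $x$ in $\Spin_8$. A half-spin module of $\Spin_8$ is Lefschetz by triality, and it restricts to $L(\omega_3)$.

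\emph{Row (4).} The spin module $W$ of $\Spin_7$ is faithful and carries an invariant quadratic form. The orbit of a non-isotropic vector $v$ is the affine quadric through $v$, and its stabilizer is $G_2$ \cite{Igu70}. As a $G_2$-module, $W=kv\oplus L(\omega_1)$. Let $x\in\Lie(G_2)$ be nilpotent. By row (3), its monodromy filtration $M$ on $W$ is defined by a cocharacter $\tau$ of $\Spin_7$. Since $kv$ is a direct summand killed by $x$, we have $v\in M_0$. So $v_0=\lim_{t\to0}\tau(t)v$ exists in the quadric.

We now use a result of Kraft and Kuttler \cite[Prop.~2.1.2]{GLSS08}. It says that if such a limit exists in the quotient of a reductive group by a reductive subgroup, then $v=uv_0$ for some $u$ in the unipotent radical of $P_\tau$. So $u\tau u^{-1}$ is a cocharacter of $G_2$ that defines $M$. We conclude by Lemmas \ref{lemma:faithful} and \ref{lemma:permanence}(a).

\emph{Rows (5)--(11).} A tensor product of two Lefschetz modules is Lefschetz if all the pairs of string lengths that occur are admissible. By Lemma \ref{lemma:optimal}(d), this also applies to external tensor products. The lengths that occur are as follows.
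\begin{itemize}
\item In the natural module of $\Sp_{2n}$ with $p$ odd, each odd length has even multiplicity. So no length is divisible by $p$ if $n<p$, and the lengths lie in $\{1,2,4\}$ if $n=2$.
\item In the spin module of $\Spin_7$ with $p=5$, the regular orbit gives the lengths $7$ and $1$. The other diagrams are at most $[5,1,1]$, so they have $\langle\omega_3,\tau\rangle\leq3$ and give lengths at most $4$.
\item In the module $L(\omega_1)$ of $G_2$ with $p=5$, the regular orbit gives the length $7$. The other diagrams are at most $G_2(a_1)$, so they have $\langle\omega_1,\tau\rangle\leq2$ and give lengths at most $3$.
\item If $p=5$ and $\hgt(\chi)\leq2$, then $L(\chi)$ is Lefschetz with lengths at most $3$.
\end{itemize}
Lemma \ref{lemma:tensor} now gives rows (5), (6), (8), (9) and (10). It also shows that $L(\omega_1)\otimes L(\omega_1)$ is Lefschetz for $\Sp_4$ when $p=3$, and for $G_2$ when $p=5$. The modules in rows (7) and (11) are composition factors of these tensor squares.

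\emph{Row (12).} The regular orbit is covered by Lemma \ref{lemma:minuscule}, as it is in the next two rows. The other diagrams are at most $[4,2]$. They satisfy $\langle\theta,\tau\rangle\leq6$ and $\langle\omega_2,\tau\rangle\leq4$, so Lemma \ref{lemma:sl2} applies.

\emph{Row (13).} The orbit $[7,1,1]$ meets a Levi subalgebra of type $B_3$. The composition factors of $L(\omega_4)$ for this Levi subgroup are spin modules, so we conclude by row (3) and Lemma \ref{lemma:optimal}(c). The remaining non-regular diagrams are at most $[5,3,1]$. They satisfy $\langle\theta,\tau\rangle\leq6$ and $\langle\omega_4,\tau\rangle\leq4$, so Lemma \ref{lemma:sl2} applies.

\emph{Row (14).} The pair $(\langle\theta,\tau\rangle,\langle\omega_4,\tau\rangle)$ is $(14,10)$ for the subregular diagram $F_4(a_1)$, and it is $(6,4)$ for $F_4(a_3)$. For $p=11$, Lemma \ref{lemma:sl2} therefore covers all non-regular orbits. For $p=5$ it covers all of them except $F_4(a_1)$, $F_4(a_2)$, $B_3$ and $C_3$. These four diagrams are the dominant conjugates of the sums of the positive coroots of subsystems of types $B_4$, $C_3+A_1$, $B_3$ and $C_3$ \cite{Dyn52}.

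The faithful module $L(\omega_4)$ has composition factors of dimensions $16,9,1$ for the subgroup of type $B_4$, and of dimensions $6\cdot2$ and $14$ for the subgroup of type $C_3+A_1$. Both restrictions are Lefschetz for $p=5$, by rows (13), (2), (5) and (12). Let $x$ be regular nilpotent in one of the four subsystems. It follows that the sum of the positive coroots of that subsystem defines the monodromy filtration of $x$. By Lemma \ref{lemma:faithful}, this cocharacter is optimal in $F_4$, and $L(\omega_4)$ is Lefschetz at $x$. By Theorem \ref{thm:good}(a), these elements $x$ represent the four remaining orbits.
\end{proof}

\subsection{Completeness of the list}
Call a dominant cocharacter $\tau$ \emph{small} if it is optimal for some $x$ with $x^{[p]}=0$. Such an $x$ has Jordan blocks of size at most $p$ on every module. Therefore
\begin{equation}\label{eqn:small}
\langle\chi,\tau\rangle\leq p-1\qquad\text{if $L(\chi)$ is Lefschetz and $\tau$ is small.}
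\end{equation}
We have two sources of small cocharacters. The first is the dominant conjugate of $\tau_I$, when all components of $I$ have Coxeter number at most $p$. The second, for good $p$, is any weighted Dynkin diagram with $\langle\theta,\tau\rangle<2p$. In the classical types this includes the diagrams of all partitions with parts at most $p$. By Lemma \ref{lemma:optimal}(d), a tuple of small cocharacters of the simple factors is small.

\begin{prop}\label{prop:simple}
Let $H$ be simple with $h>p$. If $\chi\neq0$ and $L(\chi)$ is Lefschetz, then $L(\chi)$ appears in Table \ref{table:list}, up to an automorphism of $H$.
\end{prop}
\begin{proof}
Suppose first that $p=2$. Applying \eqref{eqn:small} to the sets $I=\{\alpha\}$ shows that $\chi$ is minuscule. Applying it to $I=\{\alpha,\beta\}$, with $\alpha$ and $\beta$ not adjacent, shows that no weight of $L(\chi)$ takes the value $1$ on both $\alpha^\vee$ and $\beta^\vee$. In the usual coordinates, this excludes the following modules.
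\begin{itemize}
\item The coroots $\varepsilon_1-\varepsilon_2$ and $\varepsilon_3-\varepsilon_4$ exclude $L(\omega_i)$ for $\SL_n$ with $2\leq i\leq n-2$, and the spin and half-spin modules of $\Spin_N$ with $N\geq9$.
\item The coroots $\varepsilon_1-\varepsilon_2$ and $2\varepsilon_3$ exclude the spin module of $\Spin_7$.
\item The coroots $\varepsilon_{n-1}\pm\varepsilon_n$ exclude $L(\omega_1)$ for $\Spin_{2n}$. By triality, $\Spin_8$ has no nontrivial simple Lefschetz module. Restriction to a Levi subgroup of type $D_4$ then excludes $E_6$ and $E_7$.
\end{itemize}
Only row (1) remains.

Now let $p$ be odd. Table \ref{table:small} gives a small cocharacter $\tau$ in each case outside type $E$, and in two cases of type $E$. Partitions are to be completed with parts equal to $1$, and a subset $I\subset\Delta$ stands for the dominant conjugate of $\tau_I$. Entries replaced by dots are at least as large as the second entry. In the rows for $\Spin_N$, the last entry is the value on the spin weight, or on both half-spin weights. The last column lists all $\chi\neq0$ that satisfy \eqref{eqn:small} for this $\tau$. All of them appear in Table \ref{table:list}, since $\SL_4=\Spin_6$ and $\Sp_4=\Spin_5$.

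\begin{table}[ht]
\[
\begin{array}{l|c|c|c|l}
H&p&\tau&(\langle\omega_i,\tau\rangle)_i&\chi\\ \hline
\SL_4&3&[3]&(2,2,2)&\omega_1,\omega_2,\omega_3\\
\SL_n,\ n\geq5&3&[3,2]&(2,3,\dots,3,2)&\omega_1,\omega_{n-1}\\
\SL_n&\geq5&[p]&(p-1,2p-4,\dots,2p-4,p-1)&\omega_1,\omega_{n-1}\\ \hline
\Sp_4&3&[2,2]&(1,2)&\omega_1,2\omega_1,\omega_2\\
\Sp_6&5&[4,2]&(3,4,5)&\omega_1,\omega_2\\
\Sp_8&5&[4,4]&(3,6,7,8)&\omega_1\\
\Sp_{2n},\ n<p&\geq7&[p-1]&(p-2,2p-6,\dots)&\omega_1\\
\Sp_{2n},\ n\geq p&\geq3&[p,p]&(p-1,2p-2,\dots)&\omega_1\\ \hline
\Spin_7&3&[3,3]&(2,4,2)&\omega_1,\omega_3\\
\Spin_7&5&[5]&(4,6,3)&\omega_1,\omega_3\\
\Spin_8&3&[3,3]&(2,4,2,2)&\omega_1,\omega_3,\omega_4\\
\Spin_8&5&[5,3]&(4,6,4,4)&\omega_1,\omega_3,\omega_4\\
\Spin_9&5&[5,3]&(4,6,8,4)&\omega_1,\omega_4\\
\Spin_9&7&[7]&(6,10,12,6)&\omega_1,\omega_4\\
\Spin_N,\ N\geq9&3&[3,3,3]&(2,4,\dots,3)&\omega_1\\
\Spin_N,\ N\geq10&5&[5,5]&(4,8,\dots,6)&\omega_1\\
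\Spin_N,\ N\geq10&7&[7,3]&(6,10,\dots,7)&\omega_1\\
\Spin_N&\geq11&[p]&(p-1,2p-4,\dots,(p^2-1)/8)&\omega_1\\ \hline
G_2&3&\{\alpha_1\}&(2,3)&\omega_1\\
G_2&5&G_2(a_1)&(2,4)&\omega_1,2\omega_1,\omega_2\\
F_4&3&\{\alpha_3,\alpha_4\}&(4,8,6,4)&\text{none}\\
F_4&5&F_4(a_3)&(6,12,8,4)&\omega_4\\
F_4&7&F_4(a_2)&(10,20,14,8)&\text{none}\\
F_4&11&F_4(a_1)&(14,26,18,10)&\omega_4\\
E_6&11&E_6(a_1)&(12,16,22,30,22,12)&\text{none}\\
E_7&17&E_7(a_1)&(26,37,50,72,57,40,21)&\text{none}
\end{array}
\]
\caption{Small cocharacters for odd primes $p<h$.}\label{table:small}
\end{table}

It remains to show that there is no such $\chi$ in type $E$. Let $H=E_6$ and $p\leq7$. By Table \ref{table:small}, every composition factor of $L(\chi)$ for the derived subgroup $\Spin_{10}$ of a Levi subgroup is trivial or natural. So the element of order $2$ in the kernel of $\Spin_{10}\to\SO_{10}$ acts trivially on $L(\chi)$. This is impossible, because it is not central in $E_6$. The case $p=11$ is in the table. For $p=13$, the cocharacter $\tau_\Delta$ of $E_6$ is small, and all nonzero dominant weights have height at least $16$. So $E_6$ has no nontrivial simple Lefschetz module for $p\leq13$.

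By restriction to Levi subgroups and the last row of the table, the same is true of $E_7$ and $E_8$ for $p\leq17$. Finally, let $H=E_8$ and $19\leq p\leq29$. For $I$ of type $E_7$, the dominant conjugate $\tau$ of $\tau_I$ is small. Every nonzero dominant weight $\chi$ of $E_8$ dominates $\theta$, so $\langle\chi,\tau\rangle\geq\langle\theta,\tau\rangle\geq34$. This contradicts \eqref{eqn:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Propositions \ref{prop:lowheight} and \ref{prop:table} give one direction. Conversely, let $L(\chi)=L(\chi_1)\boxtimes\dots\boxtimes L(\chi_s)$ be a Lefschetz module for a product of simple groups $H_i$, with all $\chi_i\neq0$. Taking $x$ in a single factor shows that each $L(\chi_i)$ is Lefschetz. If every $H_i$ has Coxeter number at most $p$, then $\tau_\Delta$ is small and \eqref{eqn:small} gives $\hgt(\chi)<p$. So we may assume that $H_1$ has Coxeter number greater than $p$. By Proposition \ref{prop:simple}, we may also assume that $s\geq2$.

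Let $m_i\geq1$ be the maximum of $\langle\chi_i,\tau\rangle$ over the small cocharacters $\tau$ of $H_i$. By \eqref{eqn:small}, we have $\sum_im_i\leq p-1$. In particular $p$ is odd and $m_1\leq p-2$. Table \ref{table:small} leaves three possibilities.
\begin{enumerate}[(i)]
\item $(H_1,\chi_1)=(\Sp_{2n},\omega_1)$ with $n<p$, and $m_1\geq p-2$.
\item $(H_1,\chi_1)=(\Spin_7,\omega_3)$ with $p=5$, and $m_1\geq3$.
\item $(H_1,\chi_1)=(G_2,\omega_1)$ with $p=5$, and $m_1\geq2$.
\end{enumerate}
A factor with Coxeter number at most $p$ has $m_i\geq\hgt(\chi_i)$. For any other factor, Table \ref{table:small} gives a lower bound for $m_i$.

In cases (i) and (ii) we must have $s=2$ and $m_2=1$. So the second factor is the natural module of $\SL_2$, or else $p=3$ and it is the natural module of $\Sp_4$. This gives rows (5), (6) and (8). In case (iii) we have $\sum_{i\geq2}m_i\leq2$. So either the remaining factors have total height at most $2$, or $s=2$ and the second factor is $(G_2,\omega_1)$. This gives rows (9) and (10).
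\end{proof}

\begin{proof}[Proof of Corollary \ref{coroll:examples}]
We combine Theorems \ref{thm:main} and \ref{thm:classification}.

(a) The composition factor of largest height is $L(\theta)$, and $\hgt(\theta)=2h-2$. It appears in Table \ref{table:list} only in rows (7) and (11). In those two cases the adjoint representation is irreducible.

(b) The positive statements follow from rows (1) and (2), and from the height bound for $N=3,4$. If $p=2$, the nontrivial composition factor of the natural module of $\SO_N$ has height at least $2$ and does not appear in row (1).

(c) The group $E_8$ does not appear in Table \ref{table:list}. The smallest height of a nonzero dominant weight is $58$, and it is attained by the adjoint representation.
\end{proof}

\end{document}
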